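\documentclass[10pt,oneside,reqno,final]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[On the relations among multipliers]{On the relations among the multipliers\\ of quadratic self-maps with an invariant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot and Ram\'{\i}rez proved, with the help of computer algebra, that the multipliers at the fixed points of a quadratic self-map of the complex projective plane with an invariant line satisfy algebraic relations of degree at most four which do not follow from the known index theorems. We give a short proof of their theorem that needs no computer. In suitable coordinates the map is described by a linear form and a $3\times 3$ matrix. The spectra away from the line are then given by the principal minors of the matrix, and the map is recovered from them by solving two quadratic equations. The same coordinates give a proof by hand that a generic map of this kind is determined by its multipliers.
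\end{abstract}

\maketitle

\section{Introduction}

Let $f:\PP^2\to\PP^2$ be a \emph{quadratic self-map}, that is, a holomorphic map given by three homogeneous quadratic polynomials without nontrivial common zeros. The eigenvalues of $Df$ at a fixed point $p$ are the \emph{multipliers} of $f$ at $p$. They are preserved by \emph{linear equivalence}, or conjugation in $\mathrm{PGL}(3,\C)$. The point $p$ is \emph{non-degenerate} if $\det(\mathbf{I}-Df|_p)\neq0$.

If all the fixed points are non-degenerate, there are seven of them, $p_1,\ldots,p_7$. The eigenvalues $u_i,v_i$ of $\mathbf{I}-Df|_{p_i}$ then satisfy
\begin{equation}\label{eq:global}
\sum_{i=1}^7\frac{1}{u_iv_i}=1,\qquad
\sum_{i=1}^7\frac{u_i+v_i}{u_iv_i}=4,\qquad
\sum_{i=1}^7\frac{(u_i+v_i)^2}{u_iv_i}=16.
\end{equation}
These are instances of the holomorphic Lefschetz theorem \cite[chapter~3, section~4]{GH} and of its generalizations \cite{guillot}. A count of parameters shows that they cannot be the only relations, and Guillot asked for the remaining ones \cite{guillot}.

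\subsection{Maps that preserve a line}

Suppose that $f(\ell)\subset\ell$ for some line $\ell$. The restriction $f|_\ell$ has degree two, so $\ell$ carries three fixed points. We call them $p_5,p_6,p_7$, and at each of them we let $u_j$ be the eigenvalue in the direction of $\ell$. Two further relations are known in this case (see \cite[section~1.1]{GR}):
\begin{equation}\label{eq:line}
\sum_{j=5}^7\frac{1}{u_j}=1,\qquad \sum_{j=5}^7\frac{v_j}{u_j}=1.
\end{equation}
For $i=1,\ldots,4$ put $t_i=u_i+v_i$ and $d_i=u_iv_i$, and abbreviate $\tau=(t_1,d_1,\ldots,t_4,d_4)$. Define the nine \emph{elementary symmetric polynomials} $e_{m,n}$, $1\leq m+n\leq 3$, by
\[\prod_{j=5}^7(1+xu_j+yv_j)=1+\sum e_{m,n}\,x^my^n.\]
Our purpose is to give a simple proof of the following result of Guillot and Ram\'{\i}rez \cite[theorem~1.2]{GR}.

\begin{theorem}\label{thm:main}
Let $B=\C(t_1,d_1,\ldots,t_4,d_4)$, and let $F$ be the field of rational functions of $(u_5,v_5),(u_6,v_6),(u_7,v_7)$ that are symmetric in these three couples.
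\begin{itemize}
\item For each $\sigma\in F$ there is a nonzero $h_\sigma\in B[x]$ of degree at most four, whose coefficients are polynomials in $\tau$, such that
\begin{equation}\label{eq:new}
h_\sigma|_\tau\big(\sigma(u_5,v_5,\ldots,u_7,v_7)\big)=0
\end{equation}
for every quadratic self-map with an invariant line and non-degenerate fixed points for which the value of $\sigma$ is defined.
\item If $\sigma$ is one of the $e_{m,n}$, relation \eqref{eq:new} is algebraically independent of the five relations \eqref{eq:global}--\eqref{eq:line}. More precisely, these five relations have a solution $(\tau,u_5,\ldots,v_7)\in\C^{14}$ at which their left-hand sides, together with $\tau$ and $\sigma$, form a system of local coordinates.
\end{itemize}
\end{theorem}

The last assertion implies that the left-hand sides of the six relations are algebraically independent functions. It also implies that, for generic $\tau$, the five known relations allow $\sigma$ infinitely many values, while \eqref{eq:new} allows at most four. In \cite{GR} the second part is stated for $e_{1,0}$, $e_{3,0}$, $e_{0,1}$ and $e_{1,1}$. Our argument treats the nine polynomials at once.

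We will also reprove the companion result \cite[theorem~1.4]{GR}. In it the multipliers are given as seven unordered pairs, with no indication of which ones come from the line.

\begin{theorem}\label{thm:unique}
Let $f$ be a generic quadratic self-map with an invariant line. Every quadratic self-map with an invariant line that has the same multipliers as $f$ is linearly equivalent to $f$.
\end{theorem}

\subsection{Relation to earlier work}

We keep the plan of \cite{GR}, which is to show that a generic $\tau$ comes from exactly $2\times2$ maps. There, the finiteness of this number is checked by computer, and the first factor $2$ comes from a Gr\"obner basis in twelve variables. The second factor is Ram\'{\i}rez's theorem on twin vector fields \cite{twin}, which also underlies the work of Kudryashov and Ram\'{\i}rez \cite{KR} on the polynomial case. The independence is obtained from Mattuck's theorem on multisymmetric functions, explicit elimination, and an ideal membership test done by computer. Theorem~\ref{thm:unique} is deduced from a computed quartic whose coefficients have about twenty-five digits. We know of no other proof of these results.

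Here the first factor $2$ is the intersection of a line with a quadric, and the second is the transposition of a matrix. The independence follows from the presence of two poles. None of the results of \cite{GR,KR,twin} is used, but several of their ideas are. Our map $H$ is a homogeneous version of the auxiliary vector field of \cite{GR}. Our equations \eqref{eq:l} are three of the Euler--Jacobi relations used there, written in other unknowns. Working in the pencil of conics through the four points comes from \cite{twin}, and both papers test generic properties on one example. The role of transposition in recovering a matrix from its principal minors is classical \cite{HL}. We do not revisit the description of the ideal of all relations given in \cite{GR}, nor the applications to differential equations.

\section{Proofs}

Theorem~\ref{thm:main} is proved in sections~\ref{sec:normal}--\ref{sec:indep} and theorem~\ref{thm:unique} in section~\ref{sec:unique}. Both proofs refer to one small example, which is worked out in section~\ref{sec:case}.

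\subsection{A normal form}\label{sec:normal}

By a \emph{marked map} we mean a quadratic self-map with non-degenerate fixed points, together with an invariant line $\ell$ and an ordering $p_1,\ldots,p_4$ of the fixed points outside $\ell$. Consider the vectors
\[\varepsilon_1=(1,1,1),\quad \varepsilon_2=(1,-1,-1),\quad \varepsilon_3=(-1,1,-1),\quad \varepsilon_4=(-1,-1,1).\]
They span $\C^3$ and add up to zero. Hence \emph{four numbers are the values of a linear form at $\varepsilon_1,\ldots,\varepsilon_4$ if and only if their sum is zero}, and the form is then unique. Note also that in each $\varepsilon_i$ the product of two coordinates is the third.

Let $L$ be a linear form on $\C^3$ and let $M$ be a $3\times3$ matrix each of whose rows has sum zero. The couples $(L,M)$, up to a common factor, form a projective space $\PP^8$. Put
\begin{equation}\label{eq:normal}
H(z)=\tfrac12\,M\,(z_1^2,z_2^2,z_3^2)^{\top},\qquad P(z)=L(z)\,z-H(z).
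\end{equation}
Let $\lambda_j$ be the minor of $M$ obtained by deleting the $j$th row and column, and define two more linear forms,
\[T(z)=\sum_{j=1}^3M_{jj}z_j,\qquad \lambda(z)=\sum_{j=1}^3\lambda_jz_j.\]
Since $M$ annihilates $(1,1,1)$, every column of its adjugate is a multiple of $(1,1,1)$. Every row of the adjugate is therefore $(\lambda_1,\lambda_2,\lambda_3)$, and so
\begin{equation}\label{eq:left}
(\lambda_1,\lambda_2,\lambda_3)\,M=0.
\end{equation}

\begin{lemma}\label{lem:normal}
The assignment $(L,M)\mapsto f=[P]$, $p_i=[\varepsilon_i]$, identifies a nonempty Zariski open set $U\subset\PP^8$ with the set of linear equivalence classes of marked maps. The line $\ell$ is $\{\lambda=0\}$, and
\begin{equation}\label{eq:td}
t_i=\frac{T(\varepsilon_i)}{L(\varepsilon_i)},\qquad d_i=\frac{\lambda(\varepsilon_i)}{L(\varepsilon_i)^2}\qquad(i=1,\ldots,4).
\end{equation}
\end{lemma}

\begin{proof}
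Let $f=[P]$ be a marked map and let $\phi$ be a linear form defining $\ell$. By invariance, $\phi\circ P=\phi L$ for a linear form $L$. Put $H(z)=L(z)z-P(z)$, so that $\phi\circ H=0$. At a fixed point $[z]$ we have $H(z)=\mu z$ for some $\mu$, and applying $\phi$ gives $\mu=0$ if $[z]\notin\ell$. Thus $H$ vanishes at $p_1,\ldots,p_4$.

If three of these points lay on a line, $H$ would vanish on it and $f$ would fix it pointwise. So there are unique projective coordinates in which $p_i=[\varepsilon_i]$. The value at $\varepsilon_i$ of a quadratic form
\[a_1z_1^2+a_2z_2^2+a_3z_3^2+b_1z_2z_3+b_2z_1z_3+b_3z_1z_2\]
is $a_1+a_2+a_3+b\cdot\varepsilon_i$. It is zero for all $i$ only if $a_1+a_2+a_3=0$ and $b=0$. Hence $P$ has the form \eqref{eq:normal}, and $(L,M)$ is determined up to a common factor.

Now let $P$ be any map \eqref{eq:normal} without nontrivial zeros, and let $H(z)=\mu z$ with $z\neq0$. The derivative of $f=[P]$ at $[z]$ is the map induced on $\C^3/\C z$ by $DP|_z/(L(z)-\mu)$. On this quotient $DP|_z$ agrees with $L(z)\mathbf{I}-DH|_z$, so
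\begin{equation}\label{eq:der}
\mathbf{I}-Df|_{[z]}=\frac{DH|_z-\mu\mathbf{I}}{L(z)-\mu}\quad\text{on }\C^3/\C z.
\end{equation}
For $z=\varepsilon_i$ we have $\mu=0$, and $DH|_z=M\diag(\varepsilon_i)$ annihilates $\varepsilon_i$. The trace of this matrix is $T(\varepsilon_i)$, and the sum of its principal $2\times2$ minors is $\lambda(\varepsilon_i)$. This proves \eqref{eq:td}.

Let $U$ be the Zariski open set where $P$ has no nontrivial zeros and the fixed points of $[P]$ are non-degenerate. It is nonempty, since $[z_1^2:z_2^2:z_3^2]$ can be marked. On $U$ we have $\lambda(\varepsilon_i)\neq0$ by \eqref{eq:td}. Thus $M$ has rank two and, by \eqref{eq:left}, its image is the plane $\lambda=0$. This plane gives an invariant line that avoids the $p_i$, so every point of $U$ is a marked map. For the map we started with, this line is $\ell$, because $\phi\circ H=0$.
\end{proof}

\subsection{The fibers of the spectral map}

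Formulas \eqref{eq:td} define a rational map $\Psi:\PP^8\dashrightarrow\C^8$, $(L,M)\mapsto\tau$. We consider it on the open set where no $L(\varepsilon_i)$ vanishes, which contains $U$.

\begin{proposition}\label{prop:four}
The map $\Psi$ is dominant, and its generic fiber has exactly four points.
\end{proposition}

\begin{proof}
Fix $\tau$ and write $l_i=L(\varepsilon_i)$. By \eqref{eq:td}, the linear forms $L$, $T$ and $\lambda$ must take the values $l_i$, $t_il_i$ and $d_il_i^2$ at $\varepsilon_i$. Such forms exist if and only if
\begin{equation}\label{eq:l}
\sum_{i=1}^4l_i=0,\qquad\sum_{i=1}^4t_il_i=0,\qquad\sum_{i=1}^4d_il_i^2=0.
\end{equation}
These are the equations of a line and a quadric in $\PP^3$. Choose a common point and a representative $l$ of it. This fixes the common factor of $(L,M)$, and determines $L$, the diagonal entries $M_{jj}$ and the minors $\lambda_j$.

It remains to find $M$. Suppose that $\lambda_1\lambda_2\lambda_3\neq0$, and put $S=\diag(\lambda_1,\lambda_2,\lambda_3)M$. The diagonal entries $s_j=\lambda_jM_{jj}$ of $S$ are known. Its rows have sum zero, and by \eqref{eq:left} so do its columns. The matrices with these properties are
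\begin{equation}\label{eq:S}
S=\frac12\begin{pmatrix}
2s_1 & s_3-s_1-s_2+\theta & s_2-s_1-s_3-\theta\\
s_3-s_1-s_2-\theta & 2s_2 & s_1-s_2-s_3+\theta\\
s_2-s_1-s_3+\theta & s_1-s_2-s_3-\theta & 2s_3
\end{pmatrix},\qquad\theta\in\C.
\end{equation}
The three principal $2\times2$ minors of \eqref{eq:S} have a common value, and those of $M$ are the prescribed $\lambda_j$ if and only if this value is $\lambda_1\lambda_2\lambda_3$. This condition reads
\begin{equation}\label{eq:theta}
\theta^2=4\lambda_1\lambda_2\lambda_3+s_1^2+s_2^2+s_3^2-2(s_1s_2+s_2s_3+s_3s_1).
\end{equation}

Thus $\Psi^{-1}(\tau)$ has exactly four points provided that \eqref{eq:l} has exactly two solutions in $\PP^3$, and that at both of them the $l_i$, the $\lambda_j$ and the right-hand side of \eqref{eq:theta} are nonzero. These conditions hold at the point $\tau_0$ of section~\ref{sec:case}. They persist near $\tau_0$, where the four points vary continuously with $\tau$. Being constructible, they hold on a dense Zariski open subset of $\C^8$.
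\end{proof}

\begin{remark}
Changing the sign of $\theta$ transposes $S$. This is the involution that exchanges the twin vector fields of \cite{twin}. When $M$ is the generator of an irreducible Markov chain with three states, it is the familiar time reversal of the chain.
\end{remark}

\subsection{Existence of the relations}

By proposition~\ref{prop:four}, the function field $K$ of $\PP^8$ is an extension of $B$ of degree four. Let $\sigma\in F$. We may assume that $\sigma$ is defined for some marked map, since otherwise there is nothing to prove. It is then defined and holomorphic on a dense open subset of $U$.

The points $p_5,p_6,p_7$ are the roots of a cubic on $\ell$ whose coefficients are rational in $(L,M)$, and $u_j,v_j$ are rational in $(L,M)$ and $p_j$. As $\sigma$ is symmetric, it gives an element of $K$. Let $h_\sigma$ be the minimal polynomial of this element over $B$, with its denominators cleared. It has degree at most four. Identity \eqref{eq:new} holds generically on $U$ and hence, by continuity, wherever $\sigma$ is defined. By lemma~\ref{lem:normal}, this covers all the maps in the statement, and the first part of theorem~\ref{thm:main} is proved.

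\subsection{Independence of the relations}\label{sec:indep}

We will use the following observation twice.

\begin{lemma}\label{lem:pole}
Let $g,g_1,\ldots,g_n$ be rational functions on an affine space and let $\Pi$ be a hyperplane. Suppose that $g$ has a pole along $\Pi$, that the $g_i$ do not, and that the restrictions $g_i|_\Pi$ are algebraically independent. Then $g,g_1,\ldots,g_n$ are algebraically independent.
\end{lemma}

\begin{proof}
A nonzero polynomial in $g_1,\ldots,g_n$ has order zero along $\Pi$. The nonzero terms of a sum $\sum_rQ_r(g_1,\ldots,g_n)g^r$ therefore have different orders and cannot cancel.
\end{proof}

Let $Y\subset(\C^*)^6$ be the variety defined by \eqref{eq:line}, and put
\[\beta_0=\sum_{j=5}^7\frac1{u_jv_j},\qquad\beta_1=\sum_{j=5}^7\frac1{v_j},\qquad\beta_2=\sum_{j=5}^7\frac{u_j}{v_j}.\]
After subtracting multiples of the relations \eqref{eq:line}, the relations \eqref{eq:global} become
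\begin{equation}\label{eq:beta}
\sum_{i=1}^4\frac{t_i^{\,r}}{d_i}+\beta_r=3^r\qquad(r=0,1,2).
\end{equation}
We claim that, for $\sigma=e_{m,n}$, \emph{the functions $\sigma,\beta_0,\beta_1,\beta_2$ are algebraically independent on $Y$}.

The functions $a=1/u_5$, $b=1/v_5$, $c=1/v_6$ and $w=1/u_7$ identify $Y$ with a Zariski open subset of $\C^4$. Indeed, \eqref{eq:line} says that
\[\frac1{u_6}=1-a-w,\qquad v_7=\frac kw,\quad\text{where }k=1-\frac ab-\frac{1-a-w}{c}.\]
Since $1/(u_7v_7)=w^2/k$, $1/v_7=w/k$ and $u_7/v_7=1/k$, the $\beta_r$ have no pole along $\{w=0\}$. Their restrictions to this hyperplane are
\[\beta_0=ab+(1-a)c,\qquad\beta_1=b+c,\qquad\beta_2=\frac ba+\frac c{1-a}+\frac1k.\]
Along $a=0$, the first two reduce to $c$ and $b+c$, and the third has a pole. By lemma~\ref{lem:pole}, the three restrictions are algebraically independent.

On the other hand, $\sigma$ has a pole along $\{w=0\}$. The restriction of $w\,e_{m,n}$ to this hyperplane is the coefficient of $x^my^n$ in
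\[(1+xu_5+yv_5)(1+xu_6+yv_6)(x+ky).\]
At $(a,b,c)=(\frac12,2,2)$ we have $u_5=u_6=2$ and $v_5=v_6=k=\frac12$, so all nine coefficients are positive there. A second application of lemma~\ref{lem:pole} proves the claim.

By the claim, $\sigma,\beta_0,\beta_1,\beta_2$ are local coordinates at some point of $Y$. The left-hand sides of \eqref{eq:line} have independent differentials, so they complete these functions to local coordinates on $\C^6$. Now choose distinct $t_1,\ldots,t_4$. The equations \eqref{eq:beta} are linear in the $1/d_i$, and their $3\times3$ minors are Vandermonde determinants. They therefore define a line on which no coordinate is constant, and they have a solution with all $1/d_i\neq0$.

We have found a solution of \eqref{eq:global}--\eqref{eq:line} at which $\tau$, $\sigma$, the $\beta_r$ and the left-hand sides of \eqref{eq:line} are local coordinates. Replacing the $\beta_r$ by the left-hand sides of \eqref{eq:global} is a triangular change of coordinates. This completes the proof of theorem~\ref{thm:main}.\qed

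\subsection{Proof of theorem~\ref{thm:unique}}\label{sec:unique}

We first show that the multipliers on $\ell$ distinguish the four points of a generic fiber of $\Psi$. We then show that they can be recognized among all the multipliers.

\subsubsection{Separating the four maps}

Let $(L,M)\in U$, and let $W\subset\C^3$ be the plane $\lambda=0$, which contains the image of $H$. The map induced by $DH$ on $\C^3/W$ is zero, so \eqref{eq:der} gives $v_j=\mu/(\mu-L(z))$ at $p_j=[z]\in\ell$. In particular $\mu\neq0$, and $p_j$ has a representative $q_j$ with $H(q_j)=q_j$. The matrix $DH|_{q_j}$ has trace $T(q_j)$, and its eigenvalues on $\C^3/W$ and on $\C q_j$ are $0$ and $2$. Its eigenvalue on $W/\C q_j$ is therefore $T(q_j)-2$, and \eqref{eq:der} yields
\begin{equation}\label{eq:q}
L(q_j)=1-\frac1{v_j},\qquad T(q_j)=3-\frac{u_j}{v_j}\qquad(j=5,6,7).
\end{equation}

At the points of $\PP^8$ where $\lambda$, $L$ and $T$ are linearly independent, let $\zeta$ be the vector with $\lambda(\zeta)=L(\zeta)=0$ and $T(\zeta)=1$, and put
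\[\kappa=L(H(\zeta)).\]
This number does not depend on the common factor of $(L,M)$. For a point of $U$, it is determined by the three couples $(u_j,v_j)$. Indeed, $(L,T)$ is a system of coordinates on $W$ in which $\zeta=(0,1)$ and the $q_j$ are given by \eqref{eq:q}. The quadratic form $L\circ H$ takes the value $1-1/v_j$ at $q_j$, and a binary quadratic form is determined by its values at three pairwise independent vectors.

We check in section~\ref{sec:case} that $\kappa$ is defined, and takes four different values, on $\Psi^{-1}(\tau_0)$. The same then holds for $\tau$ near $\tau_0$, and hence for generic $\tau$. So a generic marked map is determined by $\tau$ and the three couples $(u_j,v_j)$.

\subsubsection{Recognizing the line}

We claim that a generic $f\in U$ has the following property. \emph{If we choose three fixed points and an eigenvalue of $\mathbf{I}-Df$ at each of them, and the reciprocals of these eigenvalues add up to $1$, then the points are $p_5,p_6,p_7$ and the eigenvalues are $u_5,u_6,u_7$.}

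Fix a generic $M$ and let $L$ vary. The fixed points are the directions with $H(z)\in\C z$, so they do not move. The line $z_2=z_3$ joins $p_1$ and $p_2$, and on it $H(z)$ is $\frac12(z_1^2-z_2^2)$ times the first column of $M$. A third fixed point on this line would force $M_{21}=M_{31}$, which fails for generic $M$. The other five lines $z_j=\pm z_k$ are treated in the same way. Hence $p_5,p_6,p_7$ is the only collinear triple of fixed points.

By \eqref{eq:der}, the reciprocal of an eigenvalue at $[z]$ is $(L(z)-\mu)/\alpha$, where $\alpha\neq0$ does not depend on $L$. Each of the finitely many choices thus gives an equation
\[\sum_{n=1}^3\frac{L(z^{(n)})-\mu_n}{\alpha_n}=1,\]
which is affine in $L$. For generic $L$ it can hold only if it holds identically, that is, if
\[\sum_{n=1}^3\frac{z^{(n)}}{\alpha_n}=0,\qquad\sum_{n=1}^3\frac{\mu_n}{\alpha_n}=-1.\]
The first condition makes the three points collinear, so they are $p_5,p_6,p_7$, and it determines the $1/\alpha_n$ up to a common factor. The second condition determines this factor. By \eqref{eq:line}, the unique solution is the one given by $u_5,u_6,u_7$. The exceptional maps form a constructible set, so this proves the claim.

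Finally, let $g$ be a quadratic self-map with an invariant line and the same multipliers as a generic $f$. Its fixed points are non-degenerate, and its three eigenvalues along its invariant line satisfy the first relation in \eqref{eq:line}. By the claim, $f$ and $g$ have the same couples $(u_j,v_j)$, $j=5,6,7$. The other four fixed points of $g$ can then be ordered so that $\Psi(g)=\Psi(f)$. By the first step, $g$ is linearly equivalent to $f$.\qed

\subsection{A case study}\label{sec:case}

Let $\tau_0$ be given by
\[(t_1,t_2,t_3,t_4)=(1,1,-1,-1),\qquad(d_1,d_2,d_3,d_4)=(7,-5,-3,1).\]
The equations \eqref{eq:l} reduce to $l_2=-l_1$, $l_4=-l_3$ and $l_1^2=l_3^2$. They have two solutions in $\PP^3$, and both give $\lambda=z_1+2z_2+4z_3$. The remaining data are
\[
\begin{array}{c|c|c|c|c|c}
l & L & T & (s_1,s_2,s_3) & \theta^2 & \zeta\\ \hline
(1,-1,1,-1) & z_2 & z_3 & (0,0,4) & 48 & (-4,0,1)\\
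(1,-1,-1,1) & z_3 & z_2 & (0,2,0) & 36 & (-2,1,0)
\end{array}
\]
The conditions required in the proof of proposition~\ref{prop:four} are therefore satisfied. This is all that theorem~\ref{thm:main} needs.

For theorem~\ref{thm:unique}, note that $\lambda$, $L$ and $T$ are linearly independent in both cases. In the first one, \eqref{eq:S} gives $M_{23}=-M_{21}=(\theta-4)/4=-1\pm\sqrt3$, so that
\[\kappa=\tfrac12(16M_{21}+M_{23})=\tfrac{15}2(1\mp\sqrt3).\]
In the second one, $M_{32}=-M_{31}=-(\theta+2)/8$ is $-1$ or $\frac12$, so that
\[\kappa=\tfrac12(4M_{31}+M_{32})\in\{\tfrac32,-\tfrac34\}.\]
The four values of $\kappa$ are different, as required in section~\ref{sec:unique}.

\end{document}
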